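\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact KPZ Scaling of Directed Sand Box Avalanches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Kardar-Parisi-Zhang (KPZ) avalanche exponents proposed by Chen and
den Nijs for their unloading sand box, in the case of exponentially distributed
toppling noise. The stationary slope is found exactly and has Tracy-Widom height
fluctuations. The length, width, depth, and mass of the avalanches have
exponents $2$, $5/2$, $4$, and $3/2$, with upper and lower tail bounds that
agree up to logarithms. Neither a scaling form nor compactness of the clusters
is assumed.
\end{abstract}
\maketitle

Many slowly driven systems relax in bursts of all sizes. Sandpile models
\cite{BTW} reproduce this behavior with simple rules, but their exponents can
seldom be calculated. The directed models are the best understood. Dhar and
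Ramaswamy solved a deterministic one in terms of random walks \cite{DR}.
Stochastic versions have been related to directed percolation \cite{TD} and to
linear, Edwards-Wilkinson (EW), interface growth \cite{PB,KMT}. Nonlinear growth
of the Kardar-Parisi-Zhang (KPZ) type \cite{KPZ} has meanwhile acquired a
detailed rigorous theory of its own, much of it based on last passage
percolation \cite{Johansson,LR,BCS,BGHK}.

Chen and den Nijs connected the two subjects with a sand box whose stable slopes
are space-time histories, or world sheets, of a KPZ interface \cite{CdN1}. They
assumed a scaling form and compact clusters, and expressed the avalanche
exponents through a roughness exponent $\alpha$ and a dynamic exponent $z$.
Their simulations gave $\alpha=0.46\pm0.01$ and $z=1.52\pm0.02$, against the KPZ
values $1/2$ and $3/2$. In a second paper they used simulations and
renormalization arguments to attribute the mismatch to corrections to scaling
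from the scars of earlier avalanches \cite{CdN2}. To our knowledge the exponents
have not been proved for any noise distribution. The nearest rigorous result
concerns a different process, the jumps of a polymer dragged through a frozen
landscape \cite{SZ}. In this letter we show that with exponential noise the sand
box has an exact stationary state, and we prove that its avalanches have the KPZ
exponents.

The sand surface consists of heights $h(v)$ at the sites $v=(x,y)$ with $x+y$
even and $0\le y\le L$. Each row is a ring of $N$ sites, and the retaining wall
is at $y=0$. A site rests on its two supports $(x\pm1,y-1)$. It is unstable if
it exceeds the lower support by more than $s_c$, and it then topples to a height
$\eta=s_c-\mu\xi$ above that support. An avalanche starts when the highest wall
site is lowered by $\mu\xi$, and it proceeds row by row. Every $\xi$ is a new
independent random number. Uniform $\xi$ on $(0,s_c/\mu)$ gives the model
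simulated in Refs.~\cite{CdN1,CdN2}. We take $\xi$ exponential with mean one.
This permits an occasional negative $\eta$. We show at the end that these can be
excluded when $s_c/\mu$ is logarithmically large in the size of the box.

It is convenient to measure the surface downward from the steepest stable plane,
$g=(s_cy-h)/\mu$. Let $Mg(v)$ be the larger of the values of $g$ at the supports
of $v$. Stability means that the gap $\omega(v)=g(v)-Mg(v)$ is nonnegative, and
a toppling is
\begin{equation}\label{topple}
g(v)\to Mg(v)+\xi .
\end{equation}
In row $0$ we set $Mg=\zeta$, the level of the wall. An avalanche is triggered
by advancing $\zeta$ to the smallest $g$ in that row and applying
Eq.~(\ref{topple}) there.

The surface can be rebuilt from its gaps. Let $T_\omega(u,v)$ be the largest sum
of $\omega$ along a path from $u$ to $v$ with steps $(\pm1,1)$, not counting
$u$. Then
\begin{equation}\label{lpp}
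g(v)=\max_u\,[\,g(u)+T_\omega(u,v)\,],
\end{equation}
where $u$ runs over any one row below $v$. This is last passage percolation. The
maximizing path is called the geodesic of $v$. It is traced from $v$ to the wall
by always stepping to the support with the larger $g$.

Our first result is that \emph{in the stationary state the gaps are independent
exponential variables of mean one}. Suppose this holds before an avalanche, and
mark quantities after it by a prime. In row $0$ the smallest gap is at a
uniformly distributed site $o$. Subtracting it leaves the other gaps in that row
independent and exponential, and $o$ receives a new one. In a higher row the
shift $d=Mg'(v)-Mg(v)\ge0$ is fixed by the rows below, and
\begin{equation}\label{gap}
\omega'(v)=\begin{cases}\omega(v)-d, & \omega(v)\ge d,\\
\xi(v), & \omega(v)<d.\end{cases}
\end{equation}
The exponential law has no memory, so $\omega'(v)$ is exponential in both cases,
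whatever the value of $d$. Given the lower rows, the sites of a row are
independent. Hence the new gaps are independent of each other and of $o$.

This stationary state is unique. Give each site a Poisson process of unit rate
on the $g$ axis, and let a toppling move $g(v)$ to the first Poisson point above
$Mg(v)$. No point above the old $g(v)$ has been examined, so this reproduces
Eq.~(\ref{topple}). After its first toppling a site always sits at the first
point above the current $Mg(v)$. Once $\zeta$ exceeds all initial values of $g$,
every site has toppled, and the surface depends only on $\zeta$ and the Poisson
points. Two boxes that share these points thus end up with the same sequence of
avalanches, and have the same long-time averages.

The ensemble generated by the avalanches is therefore identical to the ensemble
of independently grown world sheets. For this noise, that answers the question
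raised at the end of Ref.~\cite{CdN1}. It also gives the height distribution.
For even $y<N$, the depth $g(x,y)-\zeta$ is distributed as half the largest
eigenvalue of $Q^TQ$, where $Q$ is a $(y+2)\times(y+1)$ matrix of independent
standard Gaussians \cite{BGHK}. It follows that $[g-\zeta-2y]/(2y)^{1/3}$
converges to the GOE Tracy-Widom law \cite{Johnstone}, and the growth exponent
is exactly $\beta=1/3$.

We now turn to a single stationary avalanche. Place its trigger $o$ at the
origin and the advanced wall at $\zeta=0$. The old surface $g$ then has
$\omega(o)=0$ and independent exponential gaps elsewhere. Assign a number
$\xi(v)$ to every site in advance, to be used if it topples. The field $\xi$ is
independent of $g$. Rows $y\le L$ of the avalanche involve only sites with
$|x|\le2L$. For $N>2L$ they are the same as on the infinite half plane, where we
work from now on. Let $\Delta=g'-g$, which is positive exactly at the toppled
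sites. The length $l$ and width $w$ are the largest $y$ and $|x|$ among these
sites, and the area $a$ is their number. The depth is $\delta=\max\Delta$ and
the mass is $m=\sum\Delta$.

Our main result is the following. \emph{There is a constant $C$ such that, for
$X=l,w,\delta,a,m$ and all large $t$,}
\begin{equation}\label{main}
t^{1-\tau_X}(\ln t)^{-C}\le P(X\ge t)\le t^{1-\tau_X}(\ln t)^{C},
\end{equation}
\emph{with}
\begin{equation}\label{taus}
\tau_l=2,\qquad \tau_w=\tfrac52,\qquad \tau_\delta=4,\qquad
\tau_a=\tfrac85,\qquad \tau_m=\tfrac32 .
\end{equation}
In the parametrization of Ref.~\cite{CdN1} this means
$z=(\tau_w-1)/(\tau_l-1)=3/2$, $\alpha=(\tau_w-1)/(\tau_\delta-1)=1/2$, and
$\sigma=\tau_w+z+\alpha=9/2$.

The same scaling holds for individual avalanches. Let $n$ be large and put
$\lambda=\ln n$. We write $U\lesssim U'$ for $U\le\lambda^CU'$, where the
constants $C$ (and $c>0$ below) may change from line to line. An event is called
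negligible if its probability decays faster than every power of $n$. We will
show that, \emph{outside a negligible event,}
\begin{align}
l\ge n\ &\Rightarrow\ w\gtrsim n^{2/3},\quad \delta\gtrsim n^{1/3},\quad
a\gtrsim n^{5/3},\quad m\gtrsim n^{2},\label{fat}\\
l\le 2n\ &\Rightarrow\ w\lesssim n^{2/3},\quad \delta\lesssim n^{1/3},\quad
a\lesssim n^{5/3},\quad m\lesssim n^{2}.\label{slim}
\end{align}
In particular the compactness relation $m\sim lw\delta$ holds up to logarithms.

The proof starts from two exact properties. The first is geometric. Let $v\ne o$
topple, and let $p$ be its support with the larger $g'$. Then
$g'(p)>g(v)\ge g(p)$, so $p$ has toppled too. The whole $g'$ geodesic $\gamma$
of a toppled site thus lies inside the avalanche and starts at $o$. All its gaps
are new, so for $u$ below $v$ on $\gamma$,
\begin{equation}\label{fresh}
g'(v)-g'(u)=\sum_{p\in\gamma,\ y_u<y_p\le y_v}\xi(p).
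\end{equation}

The second is a local form of the mass balance of Ref.~\cite{CdN1}. Regard
$g'(v)$ as a function $F$ of the gap at $o$. Its slope is $1$ if the geodesic of
$v$ starts at $o$, and $0$ otherwise. The old value $g(v)$ is distributed as
$F(0)$. For an exponential variable, integration by parts gives
$\langle F(\xi)-F(0)\rangle=\langle dF/d\xi\rangle$. Therefore
\begin{equation}\label{sumrule}
\langle\Delta(v)\rangle=P(\text{the $g'$ geodesic of $v$ starts at $o$}),
\qquad \langle m_y\rangle=1,
\end{equation}
where $m_y=\sum_x\Delta(x,y)$. The second identity follows from the first by
translation invariance, since each geodesic starts at exactly one site.

Equation (\ref{sumrule}) will give $P(l\ge n)\approx1/n$ once we know that an
avalanche of length $n$ removes a mass of order $n$ per row. The difficulty is
to exclude long, shallow avalanches. These could dominate $P(l\ge n)$ while
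contributing almost nothing to the mean mass.

We use three published facts about independent exponential weights.

(i) Let $S$ be the passage time between opposite corners of an $i\times j$
rectangle of the unrotated lattice, with $i\ge j$, and let
$S_0=(\sqrt i+\sqrt j)^2$. For $0<\nu\le1$ one has
$P(S-S_0\ge\nu S_0)\le Ce^{-c\nu\sqrt i}$. If $i\le7j$, then also
$P(|S-S_0|\ge\nu S_0)\le Ce^{-ci\nu^{3/2}}$. This follows from Theorem 2 of
Ref.~\cite{LR} and the random matrix representation of $S$ \cite{Johansson}.

(ii) Let $u$ run over the row $r$ steps below $v$. For large $r$ and
$1\le t\le cr^{2/3}$, one has
$P(\max_uT(u,v)\le2r-tr^{1/3})\ge e^{-Ct^3}$ (Theorem 1.2 of Ref.~\cite{BGHK}).

(iii) Let row $0$ of a surface $B$ be a random walk in $x$, each step being the
difference of two independent exponentials of mean $2$. Grow the higher rows by
$B(v)=MB(v)+\xi(v)$. Then every row is a random walk with the same step law
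(the Burke property, Lemma 4.2 of Ref.~\cite{BCS}).

We build this auxiliary surface $B$ from the same field $\xi$ as the avalanche,
with an independent row $0$. The pair $(\xi,B)$ is then independent of $g$.

First we derive the roughness bounds that we need. All sites below lie within a
distance $O(n)$ of $o$, so we may discard one negligible event for each pair of
them. We may thus assume that all weights are at most $\lambda^2$, and that
within each row
\begin{equation}\label{Breg}
|B(u)-B(v)|\lesssim|x_u-x_v|^{1/2}.
\end{equation}
Let $\phi(\theta)=1+\sqrt{1-\theta^2}$ for $|\theta|\le1/2$, and continue it to
$|\theta|\le1$ with continuous slope and $\phi''=-1/2$. Then $\phi''\le-1/2$
throughout, and $2-\theta^2\le\phi\le2-\theta^2/4$. By (i) we may assume, for
$T=T_\omega,T_{\omega'},T_\xi$ and $v-u=(x,y)$, that
\begin{equation}\label{T}
\begin{aligned}
T(u,v)&\le y\phi(x/y)+\lambda^Cy^{1/3} &&\text{if } |x|\le y,\\
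T(u,v)&\ge y\phi(x/y)-\lambda^Cy^{1/3} &&\text{if } |x|\le y/2 .
\end{aligned}
\end{equation}
To see this, take $\nu=\lambda^2y^{-2/3}$ for $|x|\le3y/4$, and
$\nu=\lambda^2y^{-1/2}$ otherwise. In the second range $\phi$ exceeds
$1+\sqrt{1-\theta^2}$ by at least $1/64$, which absorbs the larger error. For
$y<\lambda^4$ the bound on single weights suffices. A special case that we use
often is
\begin{equation}\label{T2}
|T(u,v)-2y|\lesssim y^{1/3}\qquad\text{when } |x|\le y \text{ and }
|x|\lesssim y^{2/3}.
\end{equation}

These bounds imply, for both $G=g$ and $G=g'$,
\begin{gather}
|G(v)-2y_v|\lesssim 1+y_v^{1/3},\label{height}\\
|x_v-x_p|\lesssim(y_v-y_p)^{2/3}\quad\text{for $p$ on the geodesic of $v$},
\label{wander}\\
|G(v)-G(u)-2(y_v-y_u)|\lesssim|x_v-x_u|^{1/2}+|y_v-y_u|^{1/3}.\label{holder}
\end{gather}
Equation (\ref{height}) follows by inserting Eq.~(\ref{T}) into Eq.~(\ref{lpp})
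with $u$ in row $0$. So does Eq.~(\ref{wander}) for $y_p=0$.

For other $p$ we use a standard dyadic argument (compare Ref.~\cite{BSS}). Let
$\theta(s)$ be the mean slope of the top $s$ steps of the geodesic. Take
$s<s'\le2s$ with $|\theta(s')|\le1/2$. Passage times add along a geodesic. Apply
the lower bound (\ref{T}) to the top $s'$ steps and the upper bound to their two
parts. Since $\phi''\le-1/2$, this gives
$s[\theta(s)-\theta(s')]^2\lesssim s^{1/3}$. Now descend from $y_v$ through the
scales $\dots,4s,2s,s$. The changes in slope are bounded by a geometric series,
so $|\theta(s)|\lesssim s^{-1/3}$. This keeps the slopes below $1/2$ as long as
$s\ge\lambda^C$, and for smaller $s$ Eq.~(\ref{wander}) is trivial.

For Eq.~(\ref{holder}), take
$s=\lceil2|x_v-x_u|^{3/2}+2|y_v-y_u|+\lambda^C\rceil$. If $y_v\le s$, use
Eq.~(\ref{height}). Otherwise let $p$ be the point $s$ rows below $v$ on its
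geodesic. Then $G(v)=G(p)+T(p,v)$ and $G(u)\ge G(p)+T(p,u)$, and Eq.~(\ref{T2})
applies to both passage times. This proves one side of the bound. Exchanging $u$
and $v$ proves the other.

Next we need two probability estimates. The first says that the old surface is
unlikely to hit a prescribed height. Let $\sqrt n\le r\le n$. Condition on
$\omega$ up to the row $r$ steps below $v$, and suppose that $g$ satisfies
Eq.~(\ref{holder}) within that row. Then, \emph{for any interval $J$ of length
$|J|\ge1$,}
\begin{equation}\label{anti}
P\bigl(g(v)\in J\,\big|\,\text{lower rows}\bigr)\lesssim|J|\,r^{-1/3}.
\end{equation}

To prove this, let $u^*$ be a site of that row nearest to $v$. Let $\Phi$ be the
conditional distribution function of $Y=[g(v)-g(u^*)-2r]/r^{1/3}$. By
Eq.~(\ref{lpp}), $Y$ is a convex function of weights with a log-concave joint
density. Marginals of log-concave functions are log-concave \cite{Prekopa}, so
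$\ln\Phi$ is concave. By Eq.~(\ref{T2}), $\Phi(-t_0)$ is negligible for a
suitable $t_0=\lambda^C$.

We also have $\Phi(-2t_0)\ge\exp(-\lambda^{C})$, with a larger $C$. For this,
split the maximum in Eq.~(\ref{lpp}) at $|x_u-x_v|=\lambda^{C'}r^{2/3}$, with
$C'$ large. For the distant sites the loss $(x_u-x_v)^2/4r$ in Eq.~(\ref{T})
outweighs the gain allowed by Eq.~(\ref{holder}). Their contribution to $Y$ is
thus below $-2t_0$ with probability at least $1/2$. The near sites have
$g(u)-g(u^*)\lesssim r^{1/3}$. By (ii), their contribution is below $-2t_0$ with
probability at least $\exp(-\lambda^C)$. Both events are decreasing in the
weights, so they are positively correlated \cite{Harris}, and the claim follows.
Concavity now gives, for $t\ge-t_0$,
\[
\frac{d\Phi}{dt}\le\frac{d\ln\Phi}{dt}\le
\frac{\ln\Phi(-t_0)-\ln\Phi(-2t_0)}{t_0}\lesssim1,
\]
which proves Eq.~(\ref{anti}).

The second estimate says that the noise $\xi$ offers few nearly optimal routes.
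Similar bounds are known in Brownian last passage percolation \cite{GH,Bhatia}.
Fix $v$, a row below it, and $H\ge n^{1/4}$. Call a site $u$ of that row nearly
optimal for $v$ if
\begin{equation}\label{near}
B(u)+T_\xi(u,v)\ge B(v)-H .
\end{equation}
Then, \emph{outside a negligible event, the nearly optimal sites are covered by
$O(\lambda^2)$ intervals of $q=\lceil\lambda^4H^2\rceil$ sites each.}

To prove this, condition on $T_\xi(\cdot,v)$. By (iii), $B$ is still a random
walk along the row. Cut the sites that can reach $v$ into cells of $q$ sites,
the last possibly shorter. Treat the even and the odd cells separately. In one
such class, let $A_j$ be the maximum of the left side of Eq.~(\ref{near}) over
the $j$th cell, and let $R_j=\max_{i<j}A_i$. Let $Z_j$ be the sum of the $q$
steps in the skipped cell just before cell $j$. It enters $A_j$ additively, and
it is independent of all the other steps that determine $A_j$ and $R_j$.

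Call $j$ a contact if $|A_j-R_j|\le H$ and $|Z_j|\le\lambda\sqrt q$. Call it an
overshoot if $A_j>R_j+H$. The steps have a bounded density and exponential
tails, so the density $f$ of $Z_j$ is asymptotic to a Gaussian, uniformly for
arguments $o(q^{2/3})$ \cite{Richter}. Since $H\lambda/\sqrt q\to0$, we get
$f(t+2H)\ge f(t)/2$ for $|t|\le\lambda\sqrt q$. Raising $Z_j$ by $2H$ turns a
contact into an overshoot. Given the walk up to the end of cell $j-1$, an
overshoot is therefore at least half as likely as a contact. Starting from any
cell, the probability of $\lambda^2$ contacts before the next overshoot is at
most $(2/3)^{\lambda^2}$.

Now the maximum of the left side of Eq.~(\ref{near}) is $B(v)$. After the first
cell that contains a nearly optimal site there can be no overshoot. Every later
cell with such a site is a contact, unless $|Z_j|>\lambda\sqrt q$, which is
negligible. Summing over the position of the first cell proves the estimate.

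We can now exclude the shallow avalanches. The idea is that a shallow avalanche
forces the old surface to follow the new one along a geodesic. By
Eq.~(\ref{fresh}) the new surface there is made of noise that is independent of
the old one. Equation (\ref{anti}) makes such agreement costly, and there are
too few candidate paths to make up for the cost. Put
\[
K=\lceil\lambda^\kappa\rceil,\qquad r=\lfloor n/K\rfloor,\qquad
D=n^{1/3}/K,\qquad \epsilon=Dr^{-1/3}\le2K^{-2/3}.
\]
The constant $\kappa\ge2$ will be fixed after Eq.~(\ref{peierls}). Until then no
constant $C$ depends on it. We claim that \emph{the event}
\begin{equation}\label{shallow}
l\ge n\quad\text{and}\quad\Delta\le D\ \text{ throughout the rows }
y=kr,\quad k=0,\dots,K,
\end{equation}
\emph{is negligible.}

Suppose it occurs. Let $\gamma$ be the $g'$ geodesic of a toppled site in row
$n$, and let $u_k$ be its point in row $kr$, so that $u_0=o$. For $1\le k\le K$
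define
\begin{equation}\label{defect}
e_k=[B(u_k)-B(u_{k-1})]-[g'(u_k)-g'(u_{k-1})].
\end{equation}
Along any path $B$ grows by at least the sum of $\xi$, so $e_k\ge0$ by
Eq.~(\ref{fresh}). Equation (\ref{wander}) gives $|x_{u_K}|\lesssim n^{2/3}$.
Equations (\ref{Breg}) and (\ref{T}) then give
$B(u_K)-B(o)\le2Kr+\lambda^Cn^{1/3}$. Together with Eq.~(\ref{height}) this
shows that $\sum_ke_k\lesssim n^{1/3}=KD$. Hence $e_k\lesssim D$ for all $k$ in
a set $I$ of at least $9K/10$ indices.

Mark every $\lceil D^2\rceil$th site in each row $kr$, and let $v_k$ be a marked
site nearest to $u_k$. Take $H=\lambda^CD$ with $C$ large enough. The sequence
$v_0,\dots,v_K$ then has three properties.

(a) Consecutive $x$ coordinates differ by at most $\lambda^Cr^{2/3}$. This is
Eq.~(\ref{wander}).

(b) For $k\in I$, the site $v_{k-1}$ is within one grid spacing of a site that
is nearly optimal for $v_k$, namely $u_{k-1}$. To see this, let
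$s=\lceil D^3\rceil<r$. Follow $\gamma$ from $u_{k-1}$ to its point $p$ in row
$kr-s$, and continue to $v_k$ by the best $\xi$ path. Equations (\ref{wander})
and (\ref{T2}) give $T_\xi(p,v_k)\ge2s-\lambda^CD$, while Eq.~(\ref{holder})
gives $g'(u_k)-g'(p)\le2s+\lambda^CD$. Thus, by Eq.~(\ref{fresh}),
\[
T_\xi(u_{k-1},v_k)\ge g'(u_k)-g'(u_{k-1})-\lambda^CD
\ge B(v_k)-B(u_{k-1})-H .
\]
The last step uses $e_k\lesssim D$ and Eq.~(\ref{Breg}).

(c) For $k\in I$,
\begin{equation}\label{match}
\bigl|[g(v_k)-g(v_{k-1})]-[B(v_k)-B(v_{k-1})]\bigr|\le H .
\end{equation}
Indeed, replacing $g'$ by $g$ in Eq.~(\ref{defect}) costs at most $D$, by
Eq.~(\ref{shallow}). Replacing the $u$'s by the $v$'s costs $\lambda^CD$, by
Eqs.~(\ref{Breg}) and (\ref{holder}).

We count the choices of $(I,v_0,\dots,v_K)$ that satisfy (a) and (b), working
downward from $v_K$. There are at most $2^K$ sets $I$ and $3n$ positions for
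$v_K$. For $k\notin I$, property (a) leaves
$\lambda^Cr^{2/3}/D^2=\lambda^C\epsilon^{-2}$ positions for $v_{k-1}$. For
$k\in I$, the estimate on nearly optimal sites leaves only $\lambda^C$
positions, because $q\lesssim D^2$. Outside a negligible event there are thus at
most $3n(\lambda^C\epsilon^{-1/5})^K$ choices.

This list of choices is determined by $(\xi,B)$, and so it is independent of
$g$. Fix one entry and reveal $\omega$ from the wall upward. For each $k\in I$,
Eq.~(\ref{match}) requires $g(v_k)$ to fall in an interval of length $2H$ that
is known at row $(k-1)r$. By Eq.~(\ref{anti}), the probability that this row
obeys Eq.~(\ref{holder}) and that the interval is hit is at most
$\lambda^C\epsilon$, whatever happened before. Multiplying over $k\in I$ and
summing over the list, we bound the probability of the event (\ref{shallow}) by
a negligible term plus
\begin{equation}\label{peierls}
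3n\bigl(\lambda^C\epsilon^{-1/5}\epsilon^{9/10}\bigr)^K
\le3n\bigl(2\lambda^CK^{-7/15}\bigr)^K .
\end{equation}
Now fix $\kappa$ so large that the last bracket is below $1/2$. The bound
becomes $3n\,2^{-\lambda^2}$, and the claim is proved.

The exponents follow. From here on $K\lesssim1$ and $D\gtrsim n^{1/3}$. Outside
a negligible event, an avalanche with $l\ge n$ has $\Delta(v)>D$ at some site
$v$ in one of the rows $kr$. Apply Eq.~(\ref{holder}) to both $g$ and $g'$. It
shows that $\Delta\ge D/2$ on a whole rectangle based at $v$, of width
$D^2/\lambda^C$ and height $D^3/\lambda^C$. This proves Eq.~(\ref{fat}). It also
shows that $m_{kr}\ge n/\lambda^C$ in that row. Markov's inequality and
Eq.~(\ref{sumrule}) therefore give, up to a negligible term,
\begin{equation}\label{upper}
P(l\ge n)\le\sum_{k=0}^KP\bigl(m_{kr}\ge n/\lambda^C\bigr)\lesssim\frac1n .
\end{equation}

In the other direction, every toppled site is joined to $o$ by its geodesic. By
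Eqs.~(\ref{wander}) and (\ref{height}), the toppled sites in rows $y\le2n$ have
$|x|\lesssim n^{2/3}$ and $\Delta\lesssim n^{1/3}$. This proves
Eq.~(\ref{slim}), and also $m_n\lesssim n$, outside a negligible event. The row
mass $m_n$ is always at most $n+1$ times a sum of $O(n^2)$ exponential gaps. Its
second moment is thus polynomial in $n$, and by the Cauchy-Schwarz inequality
the negligible event contributes $o(1)$ to its mean. Hence
\begin{equation}\label{lower}
1=\langle m_n\rangle\le\lambda^Cn\,P(l\ge n)+o(1).
\end{equation}

Equations (\ref{upper}) and (\ref{lower}) are Eq.~(\ref{main}) for $X=l$. For
the other quantities, let $n^{d_X}$ be the power that appears in
Eqs.~(\ref{fat}) and (\ref{slim}). Apart from negligible events, $l\ge n$
implies $X\ge n^{d_X}/\lambda^C$, and $X>\lambda^Cn^{d_X}$ implies $l>2n$.
Choosing $n=t^{1/d_X}$ times a suitable power of $\ln t$ in each case gives
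Eq.~(\ref{main}) with $\tau_X=1+1/d_X$. These are the values (\ref{taus}), and
the proof is complete.

It remains to restore the restriction $0<\eta\le s_c$ of Ref.~\cite{CdN1}.
Condition the noise on $\xi<b=s_c/\mu$, in a box with $N>2L$ and $V=N(L+1)$
sites, and suppose $b\ge4\ln V$. All gaps then stay below $b$. Starting from any
such state, this box can be coupled to an exponential one so that they agree for
$J_0$ avalanches, except with probability $J_0Ve^{-b}$. The Poisson construction
merges the exponential box with a stationary copy once the wall has passed both
initial surfaces. In the first, $\max(g-\zeta)\le b(L+1)$. In the second its
mean is at most $(1+\ln V)(L+1)$. Merging therefore takes $O(bV)$ avalanches on
average. With $J_0=\lceil e^{b/2}\rceil$, the mean frequency of any type of
avalanche in any $J_0$ consecutive steps differs from its stationary exponential
value by
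\[
O\bigl(J_0Ve^{-b}+bV/J_0\bigr)=O\bigl(bVe^{-b/2}\bigr)=O(V^{-1}\ln V).
\]
Since $V>2L^2$, this is far below the probabilities in Eq.~(\ref{main}) at
lengths up to $L/2$. The power laws hold over that whole range for this bounded
noise as well.

In conclusion, the unloading sand box with exponential noise organizes itself
exactly into a last passage world sheet. Its avalanches are compact up to
logarithms, and their exponents are those that follow from $\alpha=1/2$,
$z=3/2$, and $\sigma=9/2$.

Two questions remain open. We expect that the logarithms in Eq.~(\ref{main}) can
be removed, but our method does not do so. We also have no proof for uniform
noise, or for fixed $s_c/\mu$ in an infinite box. There the two cases of
Eq.~(\ref{gap}) have different laws, so an avalanche leaves a statistical trace
along its edge. These are the scars of Ref.~\cite{CdN2}. Exponential noise
removes them while keeping the correlations between successive slopes. Our
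result thus shows that these correlations alone do not shift the exponents,
which agrees with the interpretation given there.

It is instructive to compare with the models of Refs.~\cite{DR,PB,KMT}. They and
the sand box all satisfy $\tau_l=1+(1+\alpha)/z$, which gives $3/2$ for the
Dhar-Ramaswamy model, $7/4$ for the EW models, and $2$ here. In the earlier
models the flux through a row has no drift, given the row before it. In the sand
box Eq.~(\ref{gap}) gives $m_y$ the drift
$\frac12\sum_x(|\nabla g'|-|\nabla g|)$, where $\nabla$ is the difference
between neighbors in a row. This is the KPZ nonlinearity, and it vanishes only
on average. For that reason the random walk arguments of the earlier models had
to be replaced by the exclusion of shallow avalanches, Eq.~(\ref{shallow}).

\end{document}
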